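# Generalized Shalika models and branching to Speh representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a generic irreducible representation, or a standard module, of $p$-adic $\mathrm{GL}_{kn}$. Let $S(\tau,n)$ be the Speh representation attached to any standard module $\tau$ of $\mathrm{GL}_{k-1}$. We prove that the $\mathrm{GL}_{(k-1)n}$-homology of $\pi\otimes S(\tau,n)$ is concentrated in degree $0$, where it is a twist of the generalized Shalika module of $\pi$. For non-generic $\pi$ we prove the same under a condition on Rankin–Selberg $L$-factors. This extends theorems of Gan and Zhang, which treat degree $0$ and particular unramified $\tau$. For $n=1$ it is Chan's Ext-multiplicity theorem.

## 1. Introduction

### 1.1. Notation

Let $F$ be a non-archimedean local field of characteristic $0$ with a nontrivial additive character $\psi$. Put $G_m=\mathrm{GL}_m(F)$ and $\nu=|\det|$. Representations are smooth, $\times$ is normalized parabolic induction, and $H_i$ is smooth homology. Characters of $F^\times$ are viewed as characters of $G_m$ through $\det$.

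For $\delta$ irreducible and essentially square-integrable, $e(\delta)$ is the real number for which $\nu^{-e(\delta)}\delta$ is unitary. A *standard module* is a product $\tau=\delta_1\times\dots\times\delta_t$ of such representations with $e(\delta_1)\ge\dots\ge e(\delta_t)$. Generic irreducible representations are standard modules [Ze, 9.7]. Let $\omega_\tau$ be the central character of $\tau$. Let $S(\delta,c)$ be the Langlands quotient of $\nu^{(c-1)/2}\delta\times\dots\times\nu^{(1-c)/2}\delta$, and put
$$S(\tau,c)=S(\delta_1,c)\times\dots\times S(\delta_t,c).$$

Fix $n,k\ge1$. Let $\pi$ be a representation of $G_d$ and let $1\le h\le d/n$. Let $U$ be the unipotent radical of the standard parabolic subgroup of type $(n^{h-1},d-(h-1)n)$. Denote by $D_h\pi$ the normalized twisted Jacquet module of $\pi$ for the character $\psi(\sum_{i<h}\operatorname{tr}u_{i,i+1})$ of $U$, where the $u_{i,i+1}$ are $n\times n$ blocks. The group $G_n\times G_{d-hn}$ acts on it through $\operatorname{diag}(g,\dots,g,g')$. In particular $D_1\pi$ is the restriction of $\pi$ to a Levi subgroup. We also put $D_0\pi=C_c^\infty(M_{d\times n})\otimes\pi$, with the unitary action of $G_n\times G_d$ on the first factor.

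For $d=kn$, the $G_n$-module $\mathrm{Sh}(\pi)=D_k\pi$ is the *generalized Shalika module*. The space of generalized Shalika models is $\operatorname{Hom}_{G_n}(\mathrm{Sh}(\pi),\sigma)$. For a standard module $\tau$ of $G_r$ with $0\le r\le k$, define the $G_n$-modules
$$T_i(\pi,\tau)=H_i\bigl(G_{rn},\,D_{k-r}\pi\otimes S(\tau,n)\bigr).$$

### 1.2. Previous results

Let $\Theta$ be the big theta lift for the dual pair $(G_{kn},G_{kn})$, and let $\pi,\sigma$ be irreducible.

* Gan [Ga, Theorem 3.1] for $k=2$, and Zhang [Zh, Theorem 1.1] for all $k\geq 2$, proved
$$\operatorname{Hom}_{G_n}(\mathrm{Sh}(\Theta(\pi^\vee)),\sigma)\cong\operatorname{Hom}_{G_n}(T_0(\pi,\mathbf 1_{G_1}),\sigma).$$
* Assuming $\Theta(\pi)$ irreducible, Zhang [Zh, Theorem 1.3] compares $\mathrm{Sh}(\pi)$ with $T_0(\pi,\tau)$ for one unramified principal series $\tau$ of $G_{k-1}$. See Remark 1.1.
* Fang–Sun–Xue [FSX] proved that $\Theta(\pi)$ is irreducible if $L(s,\pi)$ or $L(s,\pi^\vee)$ is regular at $\frac12$. Chen–Li–Long–Tang–Zou [CLLTZ] proved that the higher theta lifts then vanish.
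* For $n=1$ and $r=k-1$, the groups $T_i(\pi,\tau)$ were computed by Chan–Savin [CS] for generic representations, and by Chan [Ch] for standard modules.

When $\pi$ is itself a Speh representation, Rankin–Selberg integrals for $r=k$ and $r=k-1$ appear in [LM] and [AKY].

### 1.3. New results

**Theorem A.** *Let $1\le r\le k$, and let $\tau=\delta_1\times\dots\times\delta_t$ be any standard module of $G_r$. Let $\pi$ be a representation of $G_{kn}$ such that either*

*(a) $\pi$ is a standard module, for instance generic irreducible; or*

*(b) $\pi$ is irreducible and, for each $i$, at least one of $L(s,\pi\times\delta_i)$ and $L(s,\pi^\vee\times\delta_i^\vee)$ is regular at $s=\frac12$.*

*Then $T_0(\pi,\tau)\cong\omega_\tau\otimes\mathrm{Sh}(\pi)$ as $G_n$-modules, and $T_i(\pi,\tau)=0$ for $i>0$. Consequently, for every admissible representation $\sigma$ of $G_n$ and every $i\ge0$,*
$$\operatorname{Ext}^i_{G_n\times G_{rn}}\bigl(D_{k-r}\pi,\ \omega_\tau\sigma\boxtimes S(\tau,n)^\vee\bigr)\cong\operatorname{Ext}^i_{G_n}(\mathrm{Sh}(\pi),\sigma).$$

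For $r=k-1$ this is a branching law from $G_{kn}$ to $G_n\times G_{(k-1)n}$, and the answer is independent of $\tau$. In case (a) there are no exceptional parameters. For example, the Ginzburg–Rallis multiplicity of a generic $\pi$ of $G_6$ equals $\dim\operatorname{Hom}_{G_2\times G_4}(\pi,\omega_\tau\boxtimes S(\tau,2)^\vee)$ for every generic $\tau$ of $G_2$, including supercuspidal $\tau$.

Some hypothesis on $\pi$ is needed: the conclusion fails for $k=2$, $r=1$ and trivial $\pi,\tau$. The next theorem needs none. In §3 we define a kernel $\Omega_\tau$ and endofunctors $\Theta_i^\tau=H_i(G_d,\Omega_\tau\otimes-)$ on representations of $G_d$. For $\tau=\mathbf 1_{G_1}$ the kernel is the Weil representation, and $\Theta_0^\tau(\pi)=\Theta(\pi^\vee)$ for irreducible $\pi$.

**Theorem B.** *Let $\tau$ be as in Theorem A, and let $\pi$ be any smooth representation of $G_{kn}$.*

1. *For all $i\ge 0$, $\;T_i(\pi,\tau)\cong\omega_\tau\otimes\mathrm{Sh}(\Theta^\tau_i\pi)$.*
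2. *Write $\tau=\tau'\times\delta_t$. There is a spectral sequence of $G_n$-modules*
$$E^2_{ab}=\omega_{\delta_t}\otimes T_a(\Theta^{\delta_t}_b\pi,\tau')\Longrightarrow T_{a+b}(\pi,\tau).$$
*In particular, $T_0(\pi,\tau)\cong\omega_\tau\otimes\mathrm{Sh}(\Theta_0^{\delta_1}\cdots\Theta_0^{\delta_t}\pi)$.*

Zhang's Theorem 1.1 follows from the case $\tau=\mathbf 1_{G_1}$, $i=0$ of (1).

**Remark 1.1.** By Frobenius reciprocity, [Zh, Theorem 1.3] is the Hom statement of Theorem A for $r=k-1$ and
$$\tau=\nu^{a_1}\times\dots\times\nu^{a_{k-1}},\qquad a_i=\tfrac n2\tbinom{k-i}2,$$
under the hypothesis $\Theta(\pi^\vee)\cong\pi$. For generic $\pi$ it is therefore a special case of Theorem A.

For non-generic $\pi$ the exponents need a correction. Theorem B(2) gives the statement under the same hypothesis with all $a_i=0$. With the printed exponents it fails for $n=1$, $k=3$ and $\pi=|\det_2|^{-1/2}\times|\cdot|^{1/2}$. This $\pi$ is irreducible and non-generic, and it satisfies the hypothesis by [FSX]. But evaluation at the identity transforms under the Borel subgroup by $|b_{33}|^{-1/2}$, so it is a nonzero element of Zhang's right-hand side for $\sigma=|\cdot|^{-1/2}$.

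### 1.4. Sources of the method

We follow the theta-lifting strategy of [Ga, Zh] with a different kernel. That kernel is implicit in the Ginzburg–Kaplan integral, and for $r=2$ it was studied by Ito [It]. Hou [Ho] studies the analogous Ginzburg–Soudry kernels for classical groups. Theorem 4.4 was suggested by the Hanany–Witten transition for bow varieties [NT], and its proof uses root exchange [GRS]. Section 5 adapts the rank-filtration arguments of [FSX, CLLTZ, Wu] and the left–right idea of [CS, Ch].

## 2. Twisted Jacquet functors

### 2.1. Standard facts

For a linear action on an $F$-vector space $T$, put $\mathsf m_T=|\det_T|$. For a unipotent group $R$, put $\mathsf m_R=\mathsf m_{\operatorname{Lie}R}$. The normalized coinvariants
$$J_{R,\chi}M=\mathsf m_R^{-1/2}\otimes M_{R,\chi}$$
carry an action of the normalizer of $(R,\chi)$. These functors are exact and transitive. We write $r_{a,b}$ for the normalized Jacquet functor to $G_a\times G_b$.

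We use four standard facts. See [BZ1, BZ2] for the formalism of $\ell$-sheaves.

**(F1)** The characters of $A=\operatorname{Hom}(Z,E)$ are $\psi_\phi(a)=\psi(\operatorname{tr}a\phi)$ with $\phi\in\operatorname{Hom}(E,Z)$. A representation $M$ of $A$ is the space of compactly supported sections of a sheaf on $\operatorname{Hom}(E,Z)$ with stalks $M_{A,\psi_\phi}$. We call the normalized stalk $J_{A,\psi_\phi}M$ the *fibre* at $\phi$.

**(F2)** (Shapiro's lemma.) Let $\mathcal F$ be an $L$-equivariant sheaf on a homogeneous space $O$, and let $o\in O$. If a closed normal subgroup $H\subset L$ is transitive on $O$, then, $L_o$-equivariantly,
$$H_i(H,\Gamma_c(O,\mathcal F))\cong H_i(H_o,\mathsf m_{T_oO}\otimes\mathcal F_o).$$

**(F3)** Suppose that $z$ acts by conjugation on a vector group $A$ as a scalar of absolute value $\neq1$, and that $z$ acts locally finitely on $M$. Then $A$ acts trivially on $M$. Indeed, the subgroup of $A$ fixing a finite-dimensional $z$-stable subspace pointwise is open and $z$-stable.

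**(F4)** Let $M,M'$ be representations of $G_m$ killed by ideals of finite codimension in the Bernstein centre. Suppose that no cuspidal support occurring in $M$ is dual to one occurring in $M'$. Then $H_*(G_m,M\otimes M')=0$.

### 2.2. The functor $\Phi$

For a subspace $E\subset X$, let $P(E,X)$ be its stabilizer in $\mathrm{GL}(X)$. We identify its unipotent radical with $\operatorname{Hom}(X/E,E)$.

Let $M$ be a representation of $P(E,X)$ and let $\phi:E\to X/E$ be injective. Write $\Phi_\phi M$ for the fibre at $\phi$. The stabilizer of $\phi$ in a Levi subgroup is isomorphic to $P(\phi E,X/E)$, so this group acts on $\Phi_\phi M$. The action does not depend on the Levi subgroup, because two choices differ by commutators on which $\psi_\phi$ is trivial.

For $X=E^j\oplus Z$, iterating along the copies of $E$ gives $D_j^E=\Phi^{j-1}$. It takes values in representations of $P(E,E\oplus Z)$. For $E=F^n$, its restriction to the Levi subgroup is $D_j$.

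The automorphism $a\mapsto-a$ of the unipotent radical is conjugation by $-1\in\mathrm{GL}(E)$. Such signs therefore do not affect isomorphism classes.

### 2.3. Two lemmas

**Lemma 2.1 (exchange).** *Let $R,R'$ be unipotent groups normalizing each other, with characters $\chi,\chi'$ that agree on $R_0=R\cap R'$. Suppose that $R/R_0$ and $R'/R_0$ are vector groups put in perfect duality by $\chi([\cdot,\cdot])$. Then $J_{R,\chi}\cong J_{R',\chi'}$, equivariantly for the common normalizer of $(R,\chi)$ and $(R',\chi')$.*

*Proof.* The module $M_{R_0,\chi}$ is the space of sections of a sheaf on the set of characters of $R$ extending $\chi|_{R_0}$. The group $R'/R_0$ acts simply transitively on this set. By (F2), $M_{R',\chi'}\cong\mathsf m_{R'/R_0}\otimes M_{R,\chi}$. Now use $\mathsf m_{R'/R_0}=\mathsf m_{R/R_0}^{-1}$. ∎

A *marked space* $(X,E,x)$ consists of a graded vector space $X$, a subspace $E$ of one graded piece, and a linear map $x:X\to X/E$ of degree $+1$. Put
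$$U(X,E)=\{1+u\mid u:X/E\to X\text{ strictly lowers degree}\},\qquad \chi_x(1+u)=\psi(\operatorname{tr}ux),$$
and $\mathrm{Wh}_{X,E}=J_{U(X,E),\chi_x}$. The graded automorphisms of $(X,E,x)$ act on this functor. We omit $E$ if it is zero. If $E$ lies in the lowest degree, then $U(X,E)=U(X)$.

**Lemma 2.2 (sliding).** *Suppose that $\phi=x|_E$ is injective. For every representation $M$ of $P(E,X)$,*
$$\mathrm{Wh}_{X,E}(M)\cong\mathrm{Wh}_{X/E,\,\phi E}(\Phi_\phi M),$$
*equivariantly for $\operatorname{Aut}(X,E,x)$.*

*Proof.* Let $E\subset X_i$, $R=U(X,E)$ and $A=\operatorname{Hom}(X/E,E)$. Then $R\cap A=\operatorname{Hom}(X_{>i},E)$. By (F1), taking $(R\cap A,\chi_x)$-coinvariants restricts the sheaf of $M$ to
$$O=\phi+\operatorname{Hom}(E,(X/E)_{\le i}).$$
The group $R$ acts on $O$ through $U(X/E)$. The action is transitive, since $\phi$ is injective with image in degree $i+1$. The stabilizer is $R_\phi=(R\cap A)\rtimes U(X/E,\phi E)$. By (F2),
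$$M_{R,\chi_x}\cong\mathsf m_{T_\phi O}\otimes(M_{A,\psi_\phi})_{U(X/E,\phi E),\chi_x}.$$
Finally, $\mathsf m_R=\mathsf m_{R_\phi}\mathsf m_{T_\phi O}$ and $\mathsf m_{AR_\phi}=\mathsf m_{R_\phi}\mathsf m_{T_\phi O}^{-1}$. So the normalizations match. ∎

### 2.4. Two consequences

Let $q\geq1$. Write $V^{[1,q]}$ for the graded space with a copy $V_i$ of $V$ in each degree $1,\dots,q$, where $x:V_i\to V_{i+1}$ is the identity. Write $Y[p]$ for $Y$ placed in degree $p$, with $x|_Y=0$ unless stated otherwise. Thus $D_q^V=\mathrm{Wh}_{V^{[1,q]}\oplus Y[q]}$.

For $2\le p\le q$, consider the groups $U(V^{[1,q]}\oplus Y[p])$ and $U(V^{[1,q]}\oplus Y[p-1])$. Both are normal in the group obtained by placing $Y$ between degrees $p-1$ and $p$. Modulo their intersection they are $\operatorname{Hom}(Y,V_{p-1})$ and $\operatorname{Hom}(V_p,Y)$, and the commutator pairing is the trace pairing. Lemma 2.1 gives
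$$\mathrm{Wh}_{V^{[1,q]}\oplus Y[1]}\cong D_q^V\quad\text{on }\mathrm{GL}(V)\times\mathrm{GL}(Y).\tag{2.1}$$

Next let $V=E\oplus W$, identify $W$ with $V/E$, and let $1\le p\le q$. Let $X$ consist of $V$ in degrees $1,\dots,p$, of $W$ in degrees $p+1,\dots,q$, and of $Y[p]$. Let $x$ be given by the natural maps. For a representation $\Pi$ of $\mathrm{GL}(X)$, put
$$\mathcal N_p(E,V,Y;\Pi)=\mathrm{Wh}_X(\Pi).$$
The group $(P(E,V)\times\mathrm{GL}(Y))\ltimes\operatorname{Hom}(Y,E)$ acts on it, the last factor acting in degree $p$. Note that $\mathcal N_q=D_q^V\Pi$.

Sliding $p-1$ times from $E\subset V_1$ gives
$$\mathcal N_p(E,V,Y;\Pi)\cong\mathrm{Wh}_{W^{[1,q]}\oplus(E\oplus Y)[p],\,E}\,(D_p^E\Pi).\tag{2.2}$$
The unipotent group on the right is $\operatorname{Hom}(W_{>p},E)\rtimes U(W^{[1,q]}\oplus Y[p])$. By equivariance, $\operatorname{Hom}(W\oplus Y,E)$ acts on the right through $\operatorname{Hom}(W_p\oplus Y,E)$. For $p=q$, formula (2.2) reads $D_q^V\cong D_q^WD_q^E$.

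## 3. The kernel

Fix a standard module $\tau$ of $G_r$, $r\geq1$. From now on put
$$q=r-1,\qquad\Pi_c=S(\tau,c),\qquad\omega_E=\omega_\tau\circ{\det}_E.$$

**Lemma 3.1.** *If $m=\dim E\le c$, then $D_r^E\Pi_c\cong\omega_E\boxtimes\Pi_{c-m}$, with the unipotent radical acting trivially.*

*Proof.* The Zelevinsky multisegment of $S(\delta,c)$ consists of the segments of length $c$ centred at the members of the cuspidal support of $\delta$ [Ta]. By [Ze, Theorem 8.1] and the Leibniz rule [BZ2], the highest derivative of $\Pi_c$ has order $r$ and equals $\nu^{-1/2}\Pi_{c-1}$. Applying the outer automorphism, the highest derivative taken from the first block is $\nu^{1/2}\Pi_{c-1}$.

Let $m=1$. The vanishing of the derivatives of order $>r$ means that the radical $A$ acts trivially on $D_r^E\Pi_c$. Hence $\mathsf m_A^{-1/2}\otimes D_r^E\Pi_c\cong\nu^{1/2}\Pi_{c-1}$ on $G_{r(c-1)}$, where $\mathsf m_A=\nu^{-1}$. Comparing central characters shows that $\mathrm{GL}(E)$ acts by $\omega_\tau$.

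For general $m$, write $E=L\oplus E'$ with $L$ a line. Formula (2.2), with length $r$ in place of $q$, gives $D_r^E\cong D_r^{E'}D_r^L$. By induction $D_r^E\Pi_c\cong\Pi_{c-m}$, and $\mathrm{GL}(L)\times\mathrm{GL}(E')$ acts by the scalar $\omega_E$. The conjugates of this subgroup generate $\mathrm{GL}(E)$, which therefore acts by $\omega_E$. The radical acts trivially by (F3). ∎

If $E$ lies in the top degree of $X$, then $U(X,E)\cong U(X/E)$. Hence
$$\mathrm{Wh}_{X,E}(D_r^E\Pi_c)\cong\omega_E\otimes\mathrm{Wh}_{X/E}(\Pi_{c-\dim E}).\tag{3.1}$$

Let $\mathcal S(V,Y)=\mathsf m_{\operatorname{Hom}(V,Y)}^{-1/2}\otimes C_c^\infty(\operatorname{Hom}(V,Y))$. We let $a\in\operatorname{Hom}(Y,V)$ act on it as multiplication by the function $B\mapsto\psi(\operatorname{tr}aB)$.

**Definition.** Let $\dim V=b$ and $\dim Y=b+rl$ with $l\ge0$. Define a representation of $P(V,V\oplus Y)$ by
$$\Omega(V,Y)=\Omega_\tau(V,Y)=\begin{cases}\omega_V^{-1}\otimes D_{r-1}^V\Pi_{b+l},&r\ge2,\\ \omega_V^{-1}\omega_Y\otimes\mathcal S(V,Y),&r=1.\end{cases}$$
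Note that $\Omega(0,Y)=\Pi_l$. For $V=Y=F^d$, put $\Theta_i^\tau\pi=H_i(\mathrm{GL}(Y),\Omega(V,Y)\otimes\pi)$. This is a representation of $\mathrm{GL}(V)$.

**Lemma 3.2.** *Let $V=E\oplus W$, and let $\phi=(\phi_W,\phi_Y):E\to W\oplus Y$ with $\phi_Y$ injective. Write $Y=\phi_YE\oplus Y'$, so that $Z=(W\oplus Y)/\phi E\cong W\oplus Y'$. Then the fibre of $\Omega(V,Y)$ at $\phi$, for the group $\operatorname{Hom}(W\oplus Y,E)$, is $\Omega(W,Y')$. The stabilizer of $\phi$ in $\mathrm{GL}(E)\times P(W,W\oplus Y)$ acts through its action on $Z$.*

*Proof.* Let $r\ge2$. By (2.2) with $p=q$, the fibre is $\omega_V^{-1}\otimes\mathrm{Wh}_{X,E}(D_q^E\Pi_{b+l})$, where
$$X=W^{[1,q]}\oplus Y[q]\oplus E[q-1],\qquad x|_E=\phi.$$
Slide once and apply (3.1).

Let $r=1$. After conjugating by an element of $\operatorname{Hom}(Y,W)$, we may assume $\phi_W=0$. Taking the fibre then amounts to restricting functions to $\{B: B|_E=\phi_Y\}$ and integrating over $\operatorname{Hom}(W,\phi_YE)$. With our normalizations, this carries $\mathcal S(V,Y)$ to $\mathcal S(W,Y')$. ∎

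**Lemma 3.3 (rank filtration).** *As a representation of $\mathrm{GL}(V)\times\mathrm{GL}(Y)$, the kernel $\Omega(V,Y)$ has a filtration with quotients*
$$\Omega_a=\operatorname{Ind}_{P_{a,b-a}\times P_{b-a,a+rl}}\bigl(\Xi_a\otimes C_c^\infty(G_{b-a})\bigr),\qquad0\le a\le b.$$
*Here $\Omega_a$ is the space of sections over $\{B\in\operatorname{Hom}(V,Y):\dim\ker B=a\}$, the induction is normalized, and $\Xi_a$ is the representation*
$$\Xi_a=\bigl(\omega_\tau^{-1}\nu^{(a+rl)/2}\boxtimes\nu^{-a/2}\bigr)\otimes(D_q^{F^a}\boxtimes\mathrm{id})(r_{qa,\,a+rl}\Pi_{a+l})$$
*of $G_a\times G_{a+rl}$. For $r=1$, the last tensor factor means $\mathbf 1\boxtimes\Pi_{a+l}$.*

*Proof.* Apply (F1) to $\operatorname{Hom}(Y,V)$. Let $B$ have kernel $K$ of dimension $a$ and image $I$, and write $V=K\oplus E$.

For $r\ge2$, the fibre at $B$ is $\omega_V^{-1}\otimes\mathrm{Wh}_X(\Pi_{b+l})$, where $X=V^{[1,q]}\oplus Y[q+1]$ and $x|_{V_q}=B$. Slide $q$ times from $E\subset V_1$ and apply (3.1). The result is
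$$\omega_K^{-1}\otimes(D_q^K\boxtimes\mathrm{id})(r_{qa,\,a+rl}\Pi_{a+l}).$$
By equivariance, the diagonal $\mathrm{GL}(E)\cong\mathrm{GL}(I)$ and the group $\operatorname{Hom}(Y/I,I)$ act trivially. The centre of $\mathrm{GL}(K)$ acts locally finitely, since the Jacquet module has finite length. So $\operatorname{Hom}(E,K)$ also acts trivially, by (F3). For $r=1$ this description of the fibre is immediate.

The stalk is $\mathsf m_{\operatorname{Hom}(Y,V)}^{1/2}$ times the fibre. On the stabilizer of $B$,
$$\mathsf m_{\operatorname{Hom}(Y,V)}=\mathsf m_{\operatorname{Hom}(E,K)}\,\mathsf m_{\operatorname{Hom}(Y/I,I)}\,\mathsf m_{\operatorname{Hom}(Y/I,K)}.$$
The first two factors normalize the induction. The third gives the powers of $\nu$ in $\Xi_a$. ∎

**Lemma 3.4.** *Let $\theta(g)={}^tg^{-1}$, and let $\tau=\delta$ be essentially square-integrable. Then $(\Theta_i^\delta\pi)^\theta\cong\Theta_i^{\delta^\vee}(\pi^\theta)$.*

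*Proof.* It suffices to show that $\Omega_\delta^\theta\cong\Omega_{\delta^\vee}$ on $\mathrm{GL}(V)\times\mathrm{GL}(Y)$. For $r=1$ use the Fourier transform.

For $r\ge2$, we have $S(\delta,c)^\theta\cong S(\delta^\vee,c)$ by the Gelfand–Kazhdan theorem. The involution $\theta$ reverses the grading, which moves $Y$ to degree $1$, and it replaces $x$ by $-{}^tx$. Conjugation by alternating signs on the $V_i$ removes the minus sign. Now apply (2.1). ∎

## 4. Transfer of models

**Lemma 4.1.** *Let $2\le p\le q$, let $V=E\oplus W$ with $\dim E=n$, and let $\iota:E\to W$ be injective. Applying $\Phi_\iota$ to the action of $P(E,V)$, we have*
$$\Phi_\iota\,\mathcal N_p(E,V,Y;\Pi_c)\cong\omega_E\otimes\mathcal N_{p-1}(\iota E,W,Y;\Pi_{c-n}).$$
*The isomorphism is equivariant for $P(\iota E,W)\times\mathrm{GL}(Y)$. It carries the action of $a\in\operatorname{Hom}(Y,E)$ to that of $-\iota a$.*

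*Proof.* For $p'\in\{p-1,p\}$ put
$$R_{p'}=\operatorname{Hom}(W_{\ge p},E)\rtimes U(W^{[1,q]}\oplus Y[p']).$$
Give both groups the character $\chi$ defined by the identity maps $W_i\to W_{i+1}$ and by $\iota:E\to W_p$. By (2.2), the left side of the lemma is $J_{R_p,\chi}(D_p^E\Pi_c)$.

As in (2.1), Lemma 2.1 exchanges $\operatorname{Hom}(Y,W_{p-1})$ for $\operatorname{Hom}(W_p,Y)$. This gives
$$J_{R_{p-1},\chi}(D_p^E\Pi_c)=\mathrm{Wh}_{X,E}(D_p^E\Pi_c),\qquad X=W^{[1,q]}\oplus(E\oplus Y)[p-1],\quad x|_E=\iota.$$

Now slide $q-p+1$ times. The marked subspace passes through $\iota E\subset W_p,\dots,\iota E\subset W_q$. In total $\Phi$ has been applied $(p-1)+(q-p+1)=r-1$ times, so (3.1) applies. The final quotient consists of $W$ in degrees $<p$, of $W/\iota E$ in degrees $\ge p$, and of $Y[p-1]$. This is the right side of the lemma. Every step is equivariant for $P(\iota E,W)\times\mathrm{GL}(Y)$.

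Given $a$, consider $t_a=(a,-\iota a)\in\operatorname{Hom}(Y,E\oplus W_{p-1})$. It differs from $a$ by an element of $R_p$ on which $\chi$ is trivial. So it normalizes $(R_p,\chi)$ and acts on the left side as $a$ does. It is also an automorphism of $(X,E,x)$, because $x\circ(a,-\iota a)=0$. Hence all the isomorphisms above commute with $t_a$. On the final quotient $t_a$ acts as $-\iota a$. ∎

Now let $V=E_1\oplus\dots\oplus E_j\oplus V''$, where each $E_i$ is a copy of $E=F^n$. Apply $D_j^E$ to the action of $\mathrm{GL}(V)$, and put
$$\mathcal M_j(V,Y)=D_j^E\,\Omega(V,Y).$$
The subgroup $\operatorname{Hom}(Y,E_1)$ of $\operatorname{Hom}(Y,V)$ commutes with the unipotent group defining $D_j^E$. Using it, we regard $\mathcal M_j(V,Y)$ as a representation of $P(E,E\oplus Y)\times\mathrm{GL}(V'')$. In particular it has fibres at the points of $\operatorname{Hom}(E,Y)$.

**Proposition 4.2.** *For $j=r$,*
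$$\mathcal M_r(V,Y)\cong\omega_E^{-1}\otimes\mathcal S(E,Y)\otimes\Omega(V'',Y).$$
*Moreover, the subgroup $\operatorname{Hom}(V'',\ker\phi)$ of $\operatorname{Hom}(V'',E_r)$ acts trivially on the fibre at $\phi$.*

*Proof.* For $r=1$, use $\mathcal S(V,Y)=\mathcal S(E,Y)\otimes\mathcal S(V'',Y)$. An element $\beta\in\operatorname{Hom}(V'',E)$ acts on the fibre at $\phi$ as translation by $\phi\beta$.

Let $r\ge2$ and $c=b+l$. Apply Lemma 4.1 for $p=q,q-1,\dots,2$. With $W=E_r\oplus V''$ and $\iota:E\to E_r$ the identity, we obtain
$$\omega_V\otimes\mathcal M_r(V,Y)\cong\omega_E^{q-1}\otimes\Phi_\iota\mathcal N,\qquad\mathcal N=\mathrm{Wh}_{W^{[1,q]}\oplus(E\oplus Y)[1]}(\Pi_{c-(q-1)n}).$$
The fibre of $\Phi_\iota\mathcal N$ at $\phi$ is the fibre of $\mathcal N$ at $(\iota,\phi)$ for the group $\operatorname{Hom}(W_1\oplus Y,E)$.

The group $\operatorname{Hom}(W_1,Y)$ also acts on $\mathcal N$. Define $g_\phi$ in this group by $g_\phi\iota=\phi$ and $g_\phi|_{V''}=0$. Then $g_\phi$ carries the fibre at $(\iota,0)$ to the fibre at $(\iota,\phi)$. This trivializes the sheaf, equivariantly for $\mathrm{GL}(E)\times\mathrm{GL}(V'')\times\mathrm{GL}(Y)$. Therefore
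$$\Phi_\iota\mathcal N\cong\mathcal S(E,Y)\otimes\mathcal N^0,$$
where $\mathcal N^0$ is the fibre at $(\iota,0)$.

We have $\mathcal N^0=\mathrm{Wh}_X(\Pi_{c-(q-1)n})$ for $X=E[0]\oplus W^{[1,q]}\oplus Y[1]$ with $x|_E=\iota$. Sliding $q$ times, and then using (3.1) and (2.1), gives
$$\mathcal N^0\cong\omega_E\otimes D_q^{V''}\Pi_{c-qn}=\omega_E\,\omega_{V''}\otimes\Omega(V'',Y).$$
The first assertion follows, since $\omega_V=\omega_E^r\omega_{V''}$.

An element $\beta\in\operatorname{Hom}(V'',E_r)$ is an automorphism of $(X,E,x)$ that is trivial on the final quotient. So it acts trivially on $\mathcal N^0$. If $\phi\beta=0$, then $\beta$ commutes with $g_\phi$, and so acts trivially on the fibre at $\phi$. ∎

**Proposition 4.3.** *Let $j>r$. The fibre of $\mathcal M_j(V,Y)$ at $\phi$ is zero unless $\phi$ is injective. If $\phi$ is injective and $Y=\phi E\oplus Y'$, then*
$$\Phi_\phi\mathcal M_j(V,Y)\cong\mathcal M_{j-1}(V/E_1,Y').$$

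*Proof.* The module $\mathcal M_j$ is a quotient of the coinvariants of $\mathcal M_r$ under $\operatorname{Hom}(V/E_{\le r},E_r)$, for the character given by the identity $E_r\to E_{r+1}$. If $\ker\phi\ne0$, this character is nontrivial on $\operatorname{Hom}(V/E_{\le r},\ker\phi)$. The fibre then vanishes by Proposition 4.2.

For injective $\phi$, apply Lemma 3.2 to $(\iota,\phi)$, where $\iota:E_1\to E_2$ is the identity. Then apply $D_{j-1}^{E_2}$. In the quotient $Z$ we have $\phi(e)=-\iota(e)$. So $\operatorname{Hom}(Y',\phi E)$ acts through $\operatorname{Hom}(Y',E_2)$ up to sign, as required. ∎

**Theorem 4.4.** *Let $\pi$ be any representation of $G_d$, and let $r\le j\le d/n$. Put $h=j-r$. As representations of $G_n\times G_{d-jn}$, with $\omega_\tau$ a character of $G_n$,*
$$\omega_\tau\otimes D_j\Theta_i^\tau\pi\cong H_i\bigl(G_{d-hn},\,D_h\pi\otimes\Omega_\tau(F^{d-jn},F^{d-hn})\bigr).$$

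*Proof.* By exactness, $D_j\Theta_i^\tau\pi=H_i(\mathrm{GL}(Y),\pi\otimes\mathcal M_j(V,Y))$ with $V=Y=F^d$. The case $h=0$ follows from Proposition 4.2.

For any $Y$, put $A=\operatorname{Hom}(Y,E)$. For representations $M,M'$ of $P(E,E\oplus Y)$, define
$$[M,M']_i=H_i(\mathrm{GL}(Y),J_A(M\otimes M')).$$
We claim that for $j>r$,
$$H_i(\mathrm{GL}(Y),\pi\otimes\mathcal M_j(V,Y))\cong[D_1^E\pi,\ \mathcal M_{j-1}(V/E_1,Y')]_i,\tag{4.1}$$
$$[M,\ \mathcal M_j(V,Y)]_i\cong[\Phi M,\ \mathcal M_{j-1}(V/E_1,Y')]_i.\tag{4.2}$$

By Proposition 4.3, both $\pi\otimes\mathcal M_j$ and $J_A(M\otimes\mathcal M_j)$ are spaces of sections over the open orbit of injective maps $\phi$. Their stalks are, respectively,
$$\mathsf m_A^{1/2}\otimes\pi\otimes\mathcal M_{j-1}\qquad\text{and}\qquad\mathsf m_A^{1/2}\otimes\Phi_{-\phi}M\otimes\mathcal M_{j-1}.$$
The tangent space to the orbit has modulus $\mathsf m_A^{-1}$. The stabilizer of $\phi$ in $\mathrm{GL}(Y)$ is $\mathrm{GL}(Y')\ltimes A'$, where $A'=\operatorname{Hom}(Y',\phi E)$. On the stabilizer of $\phi$ in $\mathrm{GL}(E)\times\mathrm{GL}(Y)$ we have $\mathsf m_A=\mathsf m_{A'}$. So (F2) gives (4.1) and (4.2).

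Apply (4.1) once and (4.2) $h-1$ times. This gives $[D_h^E\pi,\mathcal M_r(F^{d-hn},F^{d-hn})]_i$. By (F1), $J_A(M\otimes\mathcal S(E,Y))\cong M$ on $\mathrm{GL}(E)\times\mathrm{GL}(Y)$. Proposition 4.2 now finishes the proof. ∎

## 5. Computing the lifts

In this section $\tau=\delta$ is essentially square-integrable. Let its segment be $\{\kappa,\nu\kappa,\dots,\nu^{w-1}\kappa\}$, where $\kappa$ is a cuspidal representation of $G_f$. Thus $r=fw$. Put $e=e(\delta)$.

### 5.1. Jacquet modules

If $\pi'\boxtimes\pi''$ is an irreducible subquotient of some $r_{a,b}\pi$, we call $\pi'$ a *first factor* and $\pi''$ a *last factor* of $\pi$. The *exponent* of an irreducible representation is the real number $\epsilon$ such that its central character has absolute value $|\cdot|^\epsilon$.

We use the description of Jacquet modules of ladder representations in [KL]. It shows that first and last factors of $S(\delta,c)$ have cuspidal supports of the respective forms
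$$\{\nu^{w-1-\frac{c-1}2+j-i}\kappa\}_{(i,j)\in\lambda},\qquad\{\nu^{\frac{c-1}2+i-j}\kappa\}_{(i,j)\in\lambda}.\tag{5.1}$$
Here $\lambda=\{(i,j):1\le i\le w,\ 1\le j\le\lambda_i\}$ with $c\ge\lambda_1\ge\dots\ge\lambda_w\ge0$.

Consequently, a first factor on $G_m$, where $m=f|\lambda|$, has exponent
$$m\Bigl(e-\frac c2\Bigr)+f\sum_i\lambda_i\Bigl(\frac{w+1}2-i\Bigr)+\frac f2\sum_i\lambda_i^2\ \ge\ m\Bigl(e-\frac c2\Bigr)+\frac{m^2}{2r}.\tag{5.2}$$
The first sum is nonnegative because the $\lambda_i$ decrease. The second is bounded below by Cauchy–Schwarz.

### 5.2. Equal rank

Call a cuspidal support *critical* if it contains $\nu^{-1/2}\kappa$ and all its members have the form $\nu^{h-1/2}\kappa$ with $h\in\mathbb Z$, $h\le w-1$. Call a representation of finite length *$\delta$-good* if no contragredient of one of its last factors has critical support.

**Lemma 5.1.** *Let $\pi$ be a subquotient of $\eta_1\times\dots\times\eta_u$, with each $\eta_i$ essentially square-integrable. If every $L(s,\eta_i^\vee\times\delta^\vee)$ is regular at $\frac12$, then $\pi$ is $\delta$-good. In particular this holds if $e(\eta_i)+e\le0$ for all $i$.*

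*Proof.* Let $\eta,\eta'$ have segments of lengths $v,v'$ with top members $\mu,\mu'$. By [JPSS, §8],
$$L(s,\eta\times\eta')=\prod_{h=0}^{\min(v,v')-1}L(s-h,\mu\times\mu').$$
Also $L(s,\kappa\times\kappa^\vee)$ has a pole at $0$, and $L$-factors of pairs of unitary square-integrable representations are regular for $\operatorname{Re}s>0$. The last fact gives the final sentence of the lemma.

By the geometric lemma, the support of the contragredient of a last factor of $\pi$ is a union of upper parts of the segments of the $\eta_i^\vee$. Suppose that it is critical. Then the segment of some $\eta_i^\vee$ contains $\nu^{-1/2}\kappa$ and has top member $\nu^{h-1/2}\kappa$ with $0\le h\le w-1$. Its length is at least $h+1$. The top member of the segment of $\delta^\vee$ is $\kappa^\vee$. So $L(s,\eta_i^\vee\times\delta^\vee)$ has the factor $L(s-\frac12,\kappa\times\kappa^\vee)$, a contradiction. ∎

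**Proposition 5.2.** *If $\pi_2$ is $\delta$-good, then $\Theta_i^\delta(\pi_1\times\pi_2)\cong\Theta_i^\delta(\pi_1)\times\pi_2$ for every $\pi_1$ and every $i$. In particular, $\Theta_0^\delta\pi_2\cong\pi_2$ and $\Theta_i^\delta\pi_2=0$ for $i>0$.*

*Proof.* Write $Y=Y_1\oplus Y_2$, with $\pi_i$ a representation of $\mathrm{GL}(Y_i)$, and put $N=\operatorname{Hom}(Y_2,Y_1)$. By (F2),
$$\Theta_i^\delta(\pi_1\times\pi_2)=H_i\bigl(\mathrm{GL}(Y_1)\times\mathrm{GL}(Y_2),\ J_N\Omega\otimes\pi_1\otimes\pi_2\bigr).\tag{5.3}$$
Let $\Omega^\circ\subset\Omega$ be the space of sections over the open set where $B_2=\mathrm{pr}_{Y_2}\circ B$ is surjective.

*The quotient $\Omega/\Omega^\circ$ contributes nothing.* It is filtered by the spaces $\Omega_{a,m}$, $m\ge1$, of sections over
$$\{B:\dim\ker B=a,\ \dim\operatorname{coker}B_2=m\}.$$
By Lemma 3.3 with $l=0$, the module $\Omega_a$ is parabolically induced from the stabilizer of $I=\operatorname{im}B$. The subquotient $\Omega_{a,m}$ corresponds to one $P(Y_1,Y)$-orbit of subspaces $I$.

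By the geometric lemma [BZ2], $J_N\Omega_{a,m}$ is, as a representation of $\mathrm{GL}(Y_2)$, parabolically induced from a representation $\Sigma$ of $G_{\dim Y_2-m}\times G_m$. Here $G_m=\mathrm{GL}(Y/(Y_1+I))$. It acts through the last block of $r_{a-m,m}$ applied to the second factor of $\Xi_a$. By (5.1) with $c=a$, and the twist $\nu^{-a/2}$ in $\Xi_a$, all cuspidal supports of $G_m$ in $\Sigma$ are critical. The Bernstein centre of $G_m$ acts on $\Sigma$ through a finite-dimensional quotient, since $\Pi_a$ has finite length.

Now (F2), (F4) and the Hochschild–Serre spectral sequence give
$$H_*(\mathrm{GL}(Y_2),J_N\Omega_{a,m}\otimes\pi_2)=H_*(G_{\dim Y_2-m}\times G_m,\ \Sigma\otimes r_{\dim Y_2-m,m}\pi_2)=0.$$

*The open part.* The group $N$ commutes with $\operatorname{Hom}(Y_2,V)$. So $J_N\Omega^\circ$ is a space of sections over the set of surjections $B_2$. Fix one, and write $V=V'\oplus E$ with $V'=\ker B_2$. The fibre at $B_2$ is the normalized space of coinvariants of $\Omega$ under $R=\operatorname{Hom}(Y_2,V\oplus Y_1)$, for the character defined by $B_2$.

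Put $R'=\operatorname{Hom}(V'\oplus Y,E)$. The groups $R$ and $R'$ meet in $\operatorname{Hom}(Y_2,E)$ and satisfy the hypotheses of Lemma 2.1. By that lemma and Lemma 3.2, the fibre is $\Omega(V',Y_1)$, with the diagonal $\mathrm{GL}(E)\cong\mathrm{GL}(Y_2)$ acting trivially. By (F3), $\operatorname{Hom}(E,V')$ acts trivially too. On the stabilizer of $B_2$ we have $\mathsf m_{\operatorname{Hom}(Y_2,V)}=\mathsf m_{\operatorname{Hom}(E,V')}$. Thus, with normalized induction,
$$J_N\Omega^\circ\cong\operatorname{Ind}_{P(V',V)}^{\mathrm{GL}(V)}\bigl(\Omega(V',Y_1)\otimes C_c^\infty(\operatorname{Iso}(V/V',Y_2))\bigr).$$
Substituting this in (5.3) proves the proposition. ∎

**Corollary 5.3.** *Suppose that $\pi$ is a standard module, or that $\pi$ is irreducible and one of $L(s,\pi\times\delta)$, $L(s,\pi^\vee\times\delta^\vee)$ is regular at $\frac12$. Then $\Theta_0^\delta\pi\cong\pi$ and $\Theta_i^\delta\pi=0$ for $i>0$.*

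*Proof.* By Proposition 5.2 and Lemma 3.4, the conclusion holds if $\pi$ is $\delta$-good or $\pi^\theta$ is $\delta^\vee$-good. The $L$-factor of an irreducible representation is the product of the $L$-factors of its Langlands data. So Lemma 5.1 settles the irreducible case.

If $\pi$ is standard, write $\pi=\pi_1\times\pi_2$, where $\pi_2$ collects the factors $\eta$ with $e(\eta)+e\le0$. By Lemma 5.1, $\pi_2$ is $\delta$-good and $\pi_1^\theta$ is $\delta^\vee$-good. So the conclusion holds for $\pi_1$, and then for $\pi$ by Proposition 5.2. ∎

### 5.3. Unequal rank

**Proposition 5.4.** *Let $\tau'$ be a standard module of $G_{r'}$ all of whose factors $\delta'$ satisfy $e(\delta')\ge e$. Let $\dim V=r'n$ and $\dim Y=(r'+r)n$. Then*
$$H_i(\mathrm{GL}(V),\Omega_\delta(V,Y)\otimes S(\tau',n))\cong\begin{cases}S(\tau',n)\times S(\delta,n),&i=0,\\0,&i>0.\end{cases}$$

*Proof.* Use Lemma 3.3 with $b=r'n$ and $l=n$. The piece $\Omega_0$ gives the stated answer. For $a\ge1$, by (F2), the contribution of $\Omega_a$ is parabolically induced from
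$$H_*\bigl(G_a\times G_{b-a},\ \Xi_a\otimes C_c^\infty(G_{b-a})\otimes r_{a,b-a}S(\tau',n)\bigr).$$

By (5.2), the exponents of the centre of $G_a$ on $\Xi_a$ are at least
$$-rae+\frac{a(a+rn)}2+qa\Bigl(e-\frac{a+n}2\Bigr)+\frac{q^2a^2}{2r}=-ae+\frac{an}2+\frac{a^2}{2r}.$$
By (5.2) and the geometric lemma, its exponents on $r_{a,b-a}S(\tau',n)$ are at least $ae-an/2$. Every total exponent is therefore at least $a^2/2r>0$.

Let $z\in G_a$ be the scalar matrix given by a uniformizer. On the coefficient module, $z$ satisfies a polynomial that does not vanish at $1$. Since $z$ is central, it acts trivially on homology. So the homology is zero. ∎

## 6. Proofs of the main theorems

**Proof of Theorem B.** Part (1) is Theorem 4.4 with $d=kn$ and $j=k$, since $\Omega_\tau(0,F^{rn})=S(\tau,n)$.

For (2), put $\delta=\delta_t$, and let $\tau'$ be a representation of $G_{r'}$. Let $V=F^{r'n}$ and $Y=F^{rn}$. Consider the representation
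$$C=S(\tau',n)\otimes\Omega_\delta(V,Y)\otimes D_{k-r}\pi$$
of $G_n\times\mathrm{GL}(V)\times\mathrm{GL}(Y)$. Since $\tau$ is standard, Proposition 5.4 applies. Taking $\mathrm{GL}(V)$-homology first gives
$$H_i(\mathrm{GL}(V)\times\mathrm{GL}(Y),C)\cong T_i(\pi,\tau).$$
On the other hand, Theorem 4.4 for $\delta$, with $j=k-r'$, gives
$$H_b(\mathrm{GL}(Y),C)\cong\omega_\delta\otimes S(\tau',n)\otimes D_{k-r'}\Theta_b^\delta\pi.$$
The Hochschild–Serre spectral sequence is now the one stated. Its degree $0$ part is $T_0(\pi,\tau)\cong\omega_\delta\otimes T_0(\Theta_0^\delta\pi,\tau')$. For the empty product $\tau$ we have $T_0=\mathrm{Sh}$ and $T_i=0$ for $i>0$. The last formula of (2) follows by induction on $t$. ∎

**Proof of Theorem A.** Under (a) or (b), Corollary 5.3 applies to $\pi$ and to each $\delta_i$. So the spectral sequence degenerates to
$$T_i(\pi,\tau)\cong\omega_{\delta_t}\otimes T_i(\pi,\tau').$$
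Induction on $t$ gives the assertions about $T_i(\pi,\tau)$.

For the last assertion, use the standard duality $\operatorname{Ext}_G^i(M,M'^\vee)\cong H_i(G,M\otimes M')^*$. The left side of the assertion is the dual of
$$H_i\bigl(G_n\times G_{rn},\ D_{k-r}\pi\otimes(\omega_\tau^{-1}\sigma^\vee\boxtimes S(\tau,n))\bigr).$$
By Hochschild–Serre and the first part, this group is $H_i(G_n,\mathrm{Sh}(\pi)\otimes\sigma^\vee)$. Its dual is $\operatorname{Ext}^i_{G_n}(\mathrm{Sh}(\pi),\sigma)$. ∎
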